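\documentclass[a4paper]{article}

\usepackage{amssymb,mathrsfs,amsthm,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\opint}[1]{\left]#1\right[}
\newcommand{\clsxint}[1]{\left[#1\right[}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Lr}{\mathscr{L}^{r}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spherical sectorial operators over real *-algebras:\\
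a short proof of the generation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghiloni and Recupero proved that a spherical sectorial operator with the natural resolvent bound generates a semigroup which is analytic in time and is given by a noncommutative Cauchy integral. We give a short self-contained proof of this theorem. We check that the integral solves the equation $u(t)=x+\A\int_0^tu(s)\de s$, and we read off the semigroup law, the strong continuity, the generator and the independence of the imaginary unit from the uniqueness of the solution. The proof uses no generation theorem, real or complex, no functional calculus and no commutation property of the resolvent.

\medskip
\begin{footnotesize}
\noindent\emph{Keywords}: Spherical sectorial operators; Analytic semigroups; Banach bimodules; Mild solutions
\newline
\noindent\emph{2020 AMS Subject Classification}: 47D06, 47A10, 30G35
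\end{footnotesize}
\end{abstract}


\section{Introduction}

The spectral theory of a right linear operator $\A$ over the quaternions, or over a Clifford algebra, is built on the \emph{spherical resolvent operator}
\[
\C_\alpha(\A)=\Q_\alpha(\A)\alpha^c-\A\Q_\alpha(\A),
\qquad
\Q_\alpha(\A)=\big(\A^2-2\re(\alpha)\A+|\alpha|^2\Id\big)^{-1},
\]
also known as the left $S$-resolvent (see \cite{CSS}). Ghiloni and Recupero \cite[Theorem 5.6]{GR16} showed that, if $\A$ is closed and densely defined and $\|\C_\alpha(\A)\|\le M/|\alpha|$ on a sector $\arg(\alpha)<\pi/2+\delta$, then $\A$ generates the semigroup
\begin{equation}\label{intro:T}
\T(t)=\frac1{2\pi}\int_{\Gamma}\C_\alpha(\A)\,\jj^{-1}e^{t\alpha}\de\alpha .
\end{equation}
Here $\jj$ is any imaginary unit and $\Gamma$ is a contour in the plane spanned by $1$ and $\jj$. The difficulty is that $\A$ need not commute with $\C_\alpha(\A)$, so the usual computations with complex resolvents cannot be repeated.

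The proof in \cite{GR16} first develops a Cauchy theory for bounded operators, and carries it over to $\A$ by a M\"obius transformation. It then represents the real resolvent by a contour integral, computes the Laplace transform of $\T$ and estimates all the powers of the resolvent. The Feller--Miyadera--Phillips theorem now yields a semigroup, which is finally identified with $\T$. The same authors extended the result to sectors with an arbitrary vertex, and found a converse, in \cite{GR18}.

A second route is offered by the comparison of spherical and complex spectral theory, due to Gantner \cite{Ga} (see also \cite{BB,Va} and the recent paper \cite{HSX}). One can transfer the estimate to a complex Banach space, apply the classical theorem on sectorial operators, and transfer the integral back. The analytic work is then contained in the classical theorem. Its usual proof evaluates a double contour integral to get the semigroup law, and needs further contour arguments for the strong continuity and for the generator (see \cite[Section II.4.a]{EN}). Another proof combines a representation theorem for Laplace transforms with the resolvent equation (see \cite[Sections 2.6, 3.1 and 3.7]{ABHN}).

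Our purpose is to give a proof that needs neither a transfer nor any of these results. It starts from the identity
\begin{equation}\label{intro:id}
\A\C_\alpha(\A)=\C_\alpha(\A)\alpha-\Id ,
\end{equation}
which is immediate from the definition. Multiplying \eqref{intro:id} on the right by $\jj^{-1}e^{t\alpha}\alpha^{-1}/2\pi$ and integrating along $\Gamma$, we find
\begin{equation}\label{intro:eq}
\A\int_0^t\T(s)\de s=\T(t)-\Id .
\end{equation}
Thus $u=\T(\cdot)x$ solves $u(t)=x+\A\int_0^tu(s)\de s$. This equation involves only real scalars and has at most one solution, and the theorem follows from this fact. In the derivation of \eqref{intro:eq}, $\A$ acts on the left of an operator and the scalars act on its right, so the question of commuting them never arises.

The tools are classical. Identity \eqref{intro:id} is the left $S$-resolvent equation (see \cite{CSS}), and it is used in \cite{GR16} to show that $\T'=\A\T$. The rescaling of $\Gamma$ by $1/t$ is standard (see \cite{EN,GR16}), and the primitive of $\T$ is familiar from the theory of integrated semigroups. The derivation of a semigroup from the unique solvability of the integral equation follows \cite[Section 3.1]{ABHN}, and the uniqueness proof is Lerch's. The simplification lies in the order of the steps: \eqref{intro:eq}, usually a consequence of the generation theorem, is obtained first and from \eqref{intro:id}, and it replaces all the other contour computations.

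Section \ref{S:prelim} fixes the notation. Section \ref{S:unique} treats uniqueness for the integral equation. Section \ref{S:sectorial} treats existence and ends with the theorem. The textbook facts on vector integrals that we use are stated in the Appendix.


\section{Preliminaries: Banach bimodules and the spherical resolvent}\label{S:prelim}

\subsection{Algebras, bimodules and right linear operators}

The setting is that of \cite[Section 5]{GR16}:
\begin{center}
\emph{$\alg$ is a finite dimensional associative real *-algebra with unity $1\ne0$.}
\end{center}
The *-involution is written $\alpha\longmapsto\alpha^c$, and we put
\[
\su_\alg:=\{\jj\in\alg:\jj^c=-\jj,\ \jj^2=-1\},\qquad
\CC_\jj:=\RR+\RR\jj,\qquad
Q_\alg:=\bigcup_{\jj\in\su_\alg}\CC_\jj
\]
(see \cite[Section 2]{GR18} for the equivalence with the definitions in \cite{GR16}). It is assumed that $\su_\alg\neq\varnothing$ and that $\alg$ has a norm with $|\alpha|^2=\alpha\alpha^c$ on $Q_\alg$. Each $\CC_\jj$ is then a copy of $\CC$, with the usual conjugation, modulus and real part. We set $\arg(\rho e^{\theta\jj}):=|\theta|$ for $\rho>0$ and $|\theta|\le\pi$.

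From now on,
\begin{center}
\emph{$X$ is a Banach $\alg$-bimodule.}
\end{center}
This means that $X$ is an $\alg$-bimodule on which the two actions of $\RR$ agree, and that it is a real Banach space in which $\|\alpha x\|,\|x\alpha\|\le|\alpha|\|x\|$, with equality if $\alpha\in Q_\alg$. An additive map $\A:D(\A)\lra X$ on a right submodule of $X$ is \emph{right linear} if $\A(x\alpha)=(\A x)\alpha$ for all $x\in D(\A)$ and $\alpha\in\alg$. The bounded right linear operators defined on all of $X$ form a real Banach space $\Lr(X)$.

For $\B\in\Lr(X)$ and $\alpha\in\alg$, the operator $\B\alpha\in\Lr(X)$ is defined by $(\B\alpha)x:=\B(\alpha x)$. With the scalars restricted to $\CC_\jj$, this product makes $\Lr(X)$ a complex Banach space, which we call $E_\jj$. Holomorphy and line integrals on $\CC_\jj$ have their ordinary meaning in $E_\jj$. If the range of $\B$ lies in $D(\A)$, then so does the range of $\B\alpha$, and $\A(\B\alpha)=(\A\B)\alpha$, since both sides send $x$ to $\A\B(\alpha x)$.

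A \emph{strongly continuous semigroup} in $X$ is a strongly continuous semigroup on the underlying real Banach space which takes values in $\Lr(X)$. Its \emph{generator} is $x\longmapsto\lim_{t\to0^+}(\T(t)x-x)/t$, defined where the limit exists.

\subsection{The spherical resolvent operator}

Let $\A:D(\A)\lra X$ be a closed right linear operator. For $\alpha\in Q_\alg$ put
\[
\Delta_\alpha(\A):=\A^2-2\re(\alpha)\A+|\alpha|^2\Id:D(\A^2)\lra X .
\]

\begin{Def}
The \emph{spherical resolvent set} $\rho_s(\A)$ consists of those $\alpha\in Q_\alg$ for which $\Delta_\alpha(\A)$ is bijective and its inverse $\Q_\alpha$ is bounded. For such $\alpha$, the \emph{spherical resolvent operator} is $\C_\alpha=\C_\alpha(\A):=\Q_\alpha\alpha^c-\A\Q_\alpha$.
\end{Def}

The range of $\Q_\alpha$ is $D(\A^2)$, and $\A\Q_\alpha$ is bounded by the closed graph theorem. Hence $\C_\alpha$ belongs to $\Lr(X)$ and has range in $D(\A)$. Since
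$\C_\alpha\alpha-\A\C_\alpha=\Q_\alpha|\alpha|^2-\A\Q_\alpha(\alpha+\alpha^c)+\A^2\Q_\alpha=\Delta_\alpha(\A)\Q_\alpha$, we have
\begin{equation}\label{eq:id}
\A\C_\alpha=\C_\alpha\alpha-\Id\qquad\forall\alpha\in\rho_s(\A).
\end{equation}


\section{An integral equation in real Banach spaces}\label{S:unique}

Here we only need that
\begin{center}
\emph{$\A$ is a closed linear operator in a real Banach space $X$.}
\end{center}

\begin{Def}\label{D:solution}
Let $x\in X$. A \emph{solution with datum $x$} is a continuous function $u:\opint{0,\infty}\lra X$ such that $\sup_{t>0}\|u(t)\|/(1+t)<\infty$ and
\[
\int_0^tu(s)\de s\in D(\A),\qquad u(t)=x+\A\int_0^tu(s)\de s\qquad\forall t>0 .
\]
No limit at $t=0$ is required. For $\lambda>0$ we write $\widehat u(\lambda):=\int_0^\infty e^{-\lambda t}u(t)\de t$.
\end{Def}

\begin{Lem}\label{L:unique}
If $u$ is a solution with datum $x$, then $\widehat u(\lambda)\in D(\A)$ and
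\begin{equation}\label{eq:laplace}
(\lambda\Id-\A)\widehat u(\lambda)=x\qquad\forall\lambda>0 .
\end{equation}
If $\lambda\Id-\A$ is injective for every $\lambda>0$, there is at most one solution with datum $x$.
\end{Lem}

\begin{proof}
Let $v(t):=\int_0^tu(s)\de s$. Integration by parts gives $\widehat u(\lambda)=\lambda\widehat v(\lambda)$. As $\A$ is closed and $\A v=u-x$, fact (A1) of the Appendix gives $\widehat v(\lambda)\in D(\A)$ and $\A\widehat v(\lambda)=\widehat u(\lambda)-x/\lambda$. This proves \eqref{eq:laplace}.

Under the injectivity assumption, the difference $w$ of two solutions with datum $x$ therefore satisfies $\widehat w=0$. The function $g(s):=s\,w(-\log s)$ is bounded and continuous on $\opint{0,1}$, and $\int_0^1s^ng(s)\de s=\widehat w(n+2)=0$ for every integer $n\ge0$. By the Weierstrass approximation theorem, $\int_0^1\varphi(s)g(s)\de s=0$ for every continuous $\varphi:[0,1]\lra\RR$. Hence $g=0$ and $w=0$.
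\end{proof}


\section{The generation theorem for spherical sectorial operators}\label{S:sectorial}

\begin{Def}
Let $\delta\in\opint{0,\pi/2}$. A closed, densely defined, right linear operator $\A$ in the Banach $\alg$-bimodule $X$ is \emph{spherical $\delta$-sectorial} if $\rho_s(\A)$ contains
\[
\Sigma_\delta:=\{\alpha\in Q_\alg\setminus\{0\}:\arg(\alpha)<\pi/2+\delta\}.
\]
\end{Def}

Throughout this section $\A$ is such an operator and, for some $M>0$,
\begin{equation}\label{eq:bound}
\|\C_\alpha\|\le\frac M{|\alpha|}\qquad\forall\alpha\in\Sigma_\delta .
\end{equation}
Fix $\jj\in\su_\alg$, $r>0$ and $\eta\in\opint{\pi/2,\pi/2+\delta}$, and let $\Omega:=\Sigma_\delta\cap\CC_\jj$. The contour $\Gamma_r=\Gamma(\jj;r;\eta)$ comes in from infinity along the ray through $e^{-\eta\jj}$, follows the arc $re^{\theta\jj}$, $-\eta\le\theta\le\eta$, and goes out along the ray through $e^{\eta\jj}$.

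The holomorphy of the spherical resolvent is known (see \cite{GR16,CG}). In our situation it follows by applying \eqref{eq:id} twice.

\begin{Lem}\label{L:holo}
The map $\Omega\lra E_\jj:\alpha\longmapsto\C_\alpha$ is holomorphic.
\end{Lem}

\begin{proof}
Let $\alpha,\beta\in\Omega$ and $\B:=\C_\beta-\C_\alpha$. By \eqref{eq:id}, $\A\B=\C_\beta\beta-\C_\alpha\alpha$. Thus $\B$ has range in $D(\A^2)$, and $\A^2\B=\C_\beta\beta^2-\C_\alpha\alpha^2-\Id(\beta-\alpha)$. Since $z^2-2\re(\alpha)z+|\alpha|^2=(z-\alpha^c)(z-\alpha)$ for $z\in\CC_\jj$, we get
\[
\Delta_\alpha(\A)\B=\C_\beta(\beta-\alpha^c)(\beta-\alpha)-\Id(\beta-\alpha),
\]
that is,
\[
\C_\beta-\C_\alpha=\Q_\alpha\big(\C_\beta(\beta-\alpha^c)-\Id\big)(\beta-\alpha).
\]
Let $\beta\to\alpha$. By \eqref{eq:bound} the right-hand side tends to $0$, so $\C_\beta\to\C_\alpha$. The same formula then shows that $(\C_\beta-\C_\alpha)(\beta-\alpha)^{-1}$ converges.
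\end{proof}

Next we show that the Cauchy integral solves the equation of Section \ref{S:unique}.

\begin{Lem}\label{L:exist}
For every $t>0$ the integrals
\begin{equation}\label{eq:T}
\T(t):=\frac1{2\pi}\int_{\Gamma_r}\C_\alpha\,\jj^{-1}e^{t\alpha}\de\alpha,
\qquad
\Sp(t):=\frac1{2\pi}\int_{\Gamma_r}\C_\alpha\,\jj^{-1}e^{t\alpha}\alpha^{-1}\de\alpha
\end{equation}
converge absolutely in $\Lr(X)$. The map $\T:\opint{0,\infty}\lra\Lr(X)$ is bounded and real analytic, the range of $\Sp(t)$ lies in $D(\A)$, and
\begin{equation}\label{eq:S}
\Sp(t)=\int_0^t\T(s)\de s,\qquad \A\Sp(t)=\T(t)-\Id\qquad\forall t>0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $t$ vary in a compact subset of the sector $\{t\in\CC_\jj\setminus\{0\}:\arg(t)<\eta-\pi/2\}$. Then $|e^{t\alpha}|\le e^{-c|\alpha|}$ on the two rays of $\Gamma_r$, for some $c>0$, so both integrals converge absolutely and uniformly. They are therefore holomorphic in this sector, and $\Sp'=\T$. In particular $\T$ is real analytic on $\opint{0,\infty}$.

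Two contours $\Gamma_r$ and $\Gamma_{r'}$ differ by the boundary of a compact annular sector contained in $\Omega$. By Lemma \ref{L:holo} and Cauchy's theorem, the integrals do not depend on $r$. Given $t>0$, take $r=1/t$ and substitute $z=t\alpha$. As $|z|\ge1$ on $\Gamma_1$, \eqref{eq:bound} yields
\[
\|\T(t)\|\le K,\qquad\|\Sp(t)\|\le Kt,\qquad\text{where }
K:=\frac M{2\pi}\int_{\Gamma_1}|e^z|\,|\mathrm{d}z|<\infty .
\]
Together with $\Sp'=\T$, this gives the first equality in \eqref{eq:S}. Finally, \eqref{eq:id} and the closedness of $\A$ show that $\Sp(t)$ has range in $D(\A)$ and that
\[
\A\Sp(t)=\frac1{2\pi}\int_{\Gamma_r}(\C_\alpha\alpha-\Id)\,\jj^{-1}e^{t\alpha}\alpha^{-1}\de\alpha=\T(t)-\Id ,
\]
by (A1) and the scalar integral (A3) of the Appendix.
\end{proof}

We can now prove the theorem of Ghiloni and Recupero.

\begin{Thm}\label{T:main}
Let $\A$ be a spherical $\delta$-sectorial operator satisfying \eqref{eq:bound}. Put $\T(0):=\Id$, and define $\T(t)$ by \eqref{eq:T} for $t>0$. Then $\T:\clsxint{0,\infty}\lra\Lr(X)$ is a bounded strongly continuous semigroup with generator $\A$. It is analytic on $\opint{0,\infty}$ and does not depend on $\jj$, $r$ or $\eta$. Moreover, $\R_\lambda(\A):=(\lambda\Id-\A)^{-1}$ exists for $\lambda>0$ and
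\begin{equation}\label{eq:res}
\C_\lambda(\A)=\R_\lambda(\A)=\int_0^\infty e^{-\lambda t}\T(t)\de t\qquad\forall\lambda>0 .
\end{equation}
\end{Thm}

\begin{proof}
Boundedness and analyticity are part of Lemma \ref{L:exist}. For $\lambda>0$ the operator $\lambda\Id-\A$ is injective, because its square $\Delta_\lambda(\A)$ is. By \eqref{eq:id} it is also surjective, with inverse $\C_\lambda$. Hence \eqref{eq:S} and Lemma \ref{L:unique} show that
\begin{equation}\label{eq:key}
\text{\emph{for every $x\in X$, $\T(\cdot)x$ is the only solution with datum $x$.}}
\end{equation}
Now \eqref{eq:res} follows from \eqref{eq:laplace}. Since $\jj$, $r$ and $\eta$ do not occur in Definition \ref{D:solution}, $\T$ does not depend on them.

\emph{Semigroup law.} Fix $s>0$ and $x\in X$. By \eqref{eq:S},
\[
\T(t+s)x-\T(s)x=\A\big(\Sp(t+s)-\Sp(s)\big)x=\A\int_0^t\T(\tau+s)x\de\tau .
\]
So $\T(\cdot+s)x$ is a solution with datum $\T(s)x$, and \eqref{eq:key} gives $\T(t+s)x=\T(t)\T(s)x$.

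\emph{Strong continuity.} Let $x\in D(\A)$ and $u(t):=x+\Sp(t)\A x$. This function is continuous and grows at most linearly. By \eqref{eq:S}, $u(t)\in D(\A)$ and $\A u(t)=\T(t)\A x$. Integrating and using (A1), we get $\A\int_0^tu(s)\de s=\Sp(t)\A x=u(t)-x$. So $u$ is a solution with datum $x$, and \eqref{eq:key} gives
\begin{equation}\label{eq:dom}
\T(t)x-x=\Sp(t)\A x\qquad\forall x\in D(\A).
\end{equation}
Hence $\T(t)x\to x$ as $t\to0^+$ for $x\in D(\A)$. As $\T$ is bounded and $D(\A)$ is dense, the same holds for every $x\in X$.

\emph{Generator.} By strong continuity, $\Sp(t)y/t\to y$ as $t\to0^+$ for every $y\in X$. If $x\in D(\A)$, then $(\T(t)x-x)/t\to\A x$ by \eqref{eq:dom}. Conversely, if $(\T(t)x-x)/t=\A(\Sp(t)x/t)$ converges, then $x\in D(\A)$ because $\A$ is closed.
\end{proof}

\begin{Rem}
The proof gives slightly more than the statement.

(i) To construct the semigroup, \eqref{eq:bound} is needed on a single plane $\CC_\jj$ only.

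(ii) Let $\alg$ be merely alternative, and let $X$ be a Banach $\alg$-bimodule in the sense of \cite[Section 2.2]{GR16} such that $\alpha(\beta x)=(\alpha\beta)x$ whenever $\alpha$ and $\beta$ lie in the same plane $\CC_\jj$. The space of continuous octonion-valued functions on $[0,1]$ is an example. Take as $E_\jj$ the space of all bounded $\RR$-linear operators on $X$. The arguments above are unchanged, except that the right linearity of $\T(t)$ has to be checked. It follows from \eqref{eq:key}, because $(\T(\cdot)x)\alpha$ is a solution with datum $x\alpha$. Thus Theorem \ref{T:main} holds in this case too, the integrals being taken in the larger space.
\end{Rem}


\section{Appendix}

We state the three standard facts on integrals used above. All vector integrals are Bochner integrals. For a path $\gamma$ in $\CC_\jj$ and a continuous $E_\jj$-valued map $\Psi$, the line integral is $\int_\gamma\Psi(\alpha)\de\alpha:=\int\Psi(\gamma(s))\gamma'(s)\de s$, as in \cite{GR16}.

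\begin{itemize}
\item[(A1)] \emph{Let $\A$ be closed and let $f$ be a $D(\A)$-valued function on an interval. If $f$ and $\A f$ are integrable, then $\int f\in D(\A)$ and $\A\int f=\int\A f$.} Indeed, the integral of $(f,\A f)$ lies in the graph of $\A$, which is a closed subspace of $X\times X$. For a line integral, this is applied to $f(s)=\big(\Psi(\gamma(s))\gamma'(s)\big)x$, for each $x\in X$.

\item[(A2)] \emph{Holomorphic functions with values in a complex Banach space satisfy Cauchy's theorem and are locally sums of power series. A locally uniform limit of such functions is holomorphic, and its derivative is the limit of the derivatives.} See, e.g., \cite[Section III.14]{DS}.

\item[(A3)] \emph{For every $t>0$ we have $\frac1{2\pi}\int_{\Gamma_r}\jj^{-1}e^{t\alpha}\alpha^{-1}\de\alpha=1$.} To see this, cut $\Gamma_r$ at radius $h>r$ and close it with the arc $he^{\theta\jj}$, $\eta\le\theta\le2\pi-\eta$. By the scalar Cauchy formula, the closed contour gives the value $1$. The contribution of the added arc has modulus at most $e^{th\cos\eta}$, which tends to $0$ as $h\to\infty$.
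\end{itemize}


\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C.J.K. Batty, M. Hieber, F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, Basel, 2011.

\bibitem{BB} E.H. Benabdi, M. Barraa, \emph{A new approach to the $S$-functional calculus}, arXiv:2005.10136.

\bibitem{CG} F. Colombo, J. Gantner, \emph{Fractional powers of quaternionic operators and Kato's formula using slice hyperholomorphicity}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1506.01266.

\bibitem{CSS} F. Colombo, I. Sabadini, D.C. Struppa, \emph{Noncommutative Functional Calculus}, Birkh\"auser, Basel, 2011.

\bibitem{DS} N. Dunford, J.T. Schwartz, \emph{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{Ga} J. Gantner, \emph{Operator theory on one-sided quaternionic linear spaces: intrinsic $S$-functional calculus and spectral operators}, Mem. Amer. Math. Soc. \textbf{267} (2020); arXiv:1803.10524.

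\bibitem{GR16} R. Ghiloni, V. Recupero, \emph{Semigroups over real alternative *-algebras: generation theorems and spherical sectorial operators}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1402.6443. The numbering quoted is that of the arXiv version.

\bibitem{GR18} R. Ghiloni, V. Recupero, \emph{Slice regular semigroups}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1605.01645.

\bibitem{HSX} Q. Huo, I. Sabadini, Z. Xu, \emph{Decomposition structures and transfer maps for hypercomplex operator theory}, arXiv:2612.37022.

\bibitem{Va} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus in real and quaternionic frameworks}, arXiv:2003.05263.

\end{thebibliography}

\end{document}
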